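\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\begin{document}

\title{Multicolor Ramsey multiplicity and blow-up colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox and Wigderson showed that the Tur\'an coloring minimizes the number of monochromatic copies of certain graphs. They obtained a three-color analogue under an unproved hypothesis on Ramsey numbers.

We prove unconditionally that for every $k\ge3$ there are graphs of clique number $k$ whose optimal three-colorings are exactly the blow-ups of Ramsey colorings, and we find such graphs for four colors when $k=3$. For every number of colors, we determine the exact Ramsey multiplicity of an infinite family of uncommon graphs.
\end{abstract}

\maketitle

\noindent{\sc Keywords:} Ramsey multiplicity; blow-up; local coloring

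\section{Introduction}

How few monochromatic copies of a graph $H$ can a $q$-coloring of the edges of $K_n$ contain? Goodman~\cite{Goo} answered this for the triangle and two colors. Burr and Rosta~\cite{BR} conjectured that a random two-coloring is always asymptotically optimal, and this was disproved by Sidorenko~\cite{Sid} and Thomason~\cite{Tho}. Graphs for which the random coloring is not asymptotically optimal are called \emph{uncommon}, and the answer is known for very few of them. With more than two colors, the examples that we are aware of are the triangle with three colors~\cite{CKP} and with four colors~\cite{KPS}.

Blow-ups give natural competitors to the random coloring~\cite{Fox}. Let $H$ be connected with clique number $k\ge3$, and let $r_{q-1}(k)$ be the $(q-1)$-color Ramsey number of $K_k$. A \emph{Ramsey blow-up} is a $q$-coloring whose vertices are split as equally as possible into $r_{q-1}(k)-1$ parts, so that one color appears precisely on the edges inside the parts and no other color contains $K_k$. For $q=2$ this is the \emph{Tur\'an coloring}. In the terminology of Fox and Wigderson~\cite{FW}, we call $H$ a \emph{$q$-color bonbon} if for all large $n$ the optimal colorings are exactly the Ramsey blow-ups.

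Fox and Wigderson constructed two-color bonbons by adding many pendant edges to a fixed graph; see~\cite{HLN} for off-diagonal versions. They proved that three-color bonbons exist provided that a certain conjecture on two-color Ramsey numbers holds, and left the case of four or more colors open.

We show that three-color bonbons of every clique number $k\ge3$ exist, with no hypothesis, and that four-color bonbons exist. For every $q$ we also construct infinitely many uncommon graphs for which a blow-up of a $(q-1)$-coloring is exactly optimal. Finally, we show that pendant edges are not needed: two-color bonbons can have arbitrarily large minimum degree.

The method comes from the work of Hatami, Hirst and Norine~\cite{HHN} on the inducibility of blow-ups, which was recently made exact by Chen and Liu~\cite{CL}. If a vertex of $H$ has many twins, then a local defect in the host changes the number of copies of $H$ by an exponential factor. As in~\cite{HHN}, we use this first to find the global structure, then to exclude irregular vertices, and finally to show that each wrong edge costs more than it saves. The pendant edges in~\cite{FW} play a similar role. Our additional ingredient is to put the twins at the end of a long path. They then bound the degrees throughout a monochromatic component, and no estimates on Ramsey numbers are required.

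\section{Preliminaries}

Graphs are finite and simple, and $|F|$ is the number of vertices of $F$. We write $[q]=\{1,\dots,q\}$ and $(x)_t=x(x-1)\cdots(x-t+1)$. A \emph{coloring} assigns colors from $[q]$ to the edges of a complete graph, and $G_i$ denotes the spanning subgraph of color $i$. A vertex \emph{misses} $i$ if it is isolated in $G_i$. A coloring is \emph{local} if every vertex misses some color.

Let $H$ be connected with $t$ vertices. A \emph{copy} of $H$ is an injective homomorphism from $H$ to some $G_i$. Let $M_q(H,n)$ be the least number of copies in a coloring of $K_n$, and call the colorings attaining it \emph{optimal}. The \emph{Ramsey multiplicity constant} is $c_q(H):=\lim_{n\to\infty}M_q(H,n)/n^t$.

A partition is \emph{equitable} if its part sizes differ by at most one. Put $b_N(n,t):=\sum_a(n_a)_t$, where $n_1,\dots,n_N$ are the sizes in an equitable partition of $n$ vertices. By convexity, every other choice of $N$ sizes gives a larger sum when $n$ is large.

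We use the following standard combination of the removal lemma and the Erd\H{o}s--Simonovits stability theorem (see~\cite{Lov,Sim}).

\begin{thm}\label{thm:stab}
Fix $N$. An $n$-vertex graph with at least $(1-1/N-o(1))n^2/2$ edges and $o(n^{N+1})$ cliques of order $N+1$ differs in $o(n^2)$ edges from a complete $N$-partite graph with an equitable partition.
\end{thm}

\subsection{Templates}

From now on $F$ is a connected non-bipartite graph with a distinguished vertex of degree at least two, its \emph{root}. The graph $F(h,s)$ is obtained by attaching a path of length $h$ to the root, and $s$ pendant edges to the other end of the path. This end is the \emph{hub}. For $s\ge1$, the graph $F(h,s)$ is a blow-up of $F(h,1)$.

A coloring is \emph{$F$-free} if $F$ has no homomorphism to any $G_i$. A \emph{template} is an $F$-free coloring on a vertex set $A$, together with a map $c:A\to[q]$ such that every $a\in A$ misses $c(a)$. To \emph{blow up} a template, replace each $a$ by a clique of color $c(a)$, and color the edges between cliques as in the template. Each $G_i$ then consists of some of these cliques and, disjoint from them, a graph admitting no homomorphism from $F$. So if there is a template with $N$ vertices, every connected $t$-vertex graph $H\supseteq F$ satisfies
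\begin{equation}\label{eq:upper}
M_q(H,n)\le b_N(n,t).
\end{equation}

\subsection{Rigid graphs}

Suppose that one or two new vertices are added to a template and the new edges are colored. For a new vertex $u$ and $a\in A$, the edge $ua$ is \emph{inner} if it has color $c(a)$. We say that $u$ \emph{imitates} $a$ if, among the edges from $u$ to $A$, the edge $ua$ is the only inner one and the only one of color $c(a)$.

Let $Z$ be a new vertex or the edge joining two new vertices. We say that $Z$ \emph{completes} $F$ if there is a monochromatic homomorphism from $F$ to $A\cup Z$ which uses no inner edge and maps the preimage of $Z$ isomorphically onto $Z$.

Call $F$ \emph{$(q,N)$-rigid} if the largest templates have $N$ vertices, and every template with $N$ vertices has the following properties.
\begin{itemize}
\item[\bf(R1)] Every $a\in A$ is incident with at least two edges of each color other than $c(a)$.
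\item[\bf(R2)] Let $u$ be a new vertex which does not complete $F$. Then $u$ has an inner edge. Moreover, if $\Lambda\subseteq c(A)$ contains the colors of all inner edges at $u$ and $|\Lambda|\ge2$, then more than $|\Lambda|$ edges from $u$ to $A$ have colors in $\Lambda$.
\item[\bf(R3)] If two new vertices $u,v$ imitate $a$ and the color of $uv$ is not $c(a)$, then one of $u$, $v$, $uv$ completes $F$.
\end{itemize}

\section{Main Results}

Our first theorem says that (\ref{eq:upper}) is sharp for suitable graphs built on a rigid graph. The next two theorems apply it.

\begin{thm}\label{thm:main}
Let $q\ge2$ and let $F$ be $(q,N)$-rigid. There is a constant $C$ such that the following holds for $H=F(h,s)$ and $t=|H|$, whenever $h\ge C$, $s\ge Ch$ and $n$ is sufficiently large.
\begin{itemize}
\item[\bf(a)] Every optimal coloring has an equitable partition into $N$ monochromatic cliques, and every copy of $H$ lies in one of them. In particular $M_q(H,n)=b_N(n,t)$ and $c_q(H)=N^{1-t}$.
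\item[\bf(b)] If $F=K_k$ and $c$ is constant in every template with $N$ vertices, then $H$ is a $q$-color bonbon.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:cliques}
If $q=3$ and $k\ge3$, or $q=4$ and $k=3$, then there is $C$ such that $K_k(h,s)$ is a $q$-color bonbon for all $h\ge C$ and $s\ge Ch$.

For all $q\ge3$ and $k\ge4$, a $q$-color bonbon of clique number $k$ exists if and only if
\begin{itemize}
\item[$(\star)$] every local $q$-coloring with at least $r_{q-1}(k)-1$ vertices and no monochromatic $K_k$ leaves some color unused.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:allq}
For all $q\ge2$ and $m\ge3$ there is a $(q,m^{q-1})$-rigid graph $F$ of chromatic number $m+1$. Consequently there is $C$ such that for $h\ge C$ and $s\ge Ch$, the graph $H=F(h,s)$ satisfies
$$c_q(H)=m^{-(q-1)(|H|-1)}.$$
For large $n$, some blow-up of a $(q-1)$-coloring, with the last color inside the parts, is optimal.
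\end{thm}

The random coloring gives density $q^{1-|E(H)|}$. Since $m^{q-1}>q$, these graphs are uncommon for large $s$.

For the last theorem, let $B_{k,d,s}$ be obtained from $K_k$ by adding $s$ vertices joined to the same $d$ vertices of the clique. These $d$ vertices form the \emph{spine}. Let $B'_{k,d,s}$ be obtained by further adding a disjoint $K_{d+1}$ and one edge from it to the spine.

\begin{thm}\label{thm:books}
Let $q=2$, $d\ge2$ and $k>4^d$, and let $s$ be sufficiently large. For large $n$, the Tur\'an coloring is optimal for the $d$-connected graph $B_{k,d,s}$. The graph $B'_{k,d,s}$, which has minimum degree $d$, is a two-color bonbon.
\end{thm}

\section{Technical lemmas}

We collect four short lemmas. The first two are standard supersaturation and symmetrization arguments.

\begin{lem}\label{lem:super}
Let $\phi:F\to J$ be a homomorphism of fixed graphs, and let each vertex of $Z\subseteq V(J)$ have exactly one preimage. Let $G$ have $n$ vertices, and let $X_b\subseteq V(G)$ for $b\in V(J)$, where the sets $X_z$ with $z\in Z$ are distinct singletons. If $\Omega(n^{|J|-|Z|})$ homomorphisms $J\to G$ send every $b$ into $X_b$, then $\Omega(n^{|F|-|Z|})$ injective homomorphisms $F\to G$ send every $x$ into $X_{\phi(x)}$.
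\end{lem}
\begin{proof}
If such homomorphisms have density $\delta$, then after duplicating a vertex of $J-Z$ they have density at least $\delta^2$, by the Cauchy--Schwarz inequality. Boundedly many duplications produce a graph containing $F$, with each $x$ placed on a duplicate of $\phi(x)$. Non-injective maps have density $O(1/n)$.
\end{proof}

\begin{lem}\label{lem:clone}
Let $t=|H|$. In an optimal coloring, every vertex lies in at most $tM_q(H,n)/n+t^2n^{t-2}$ copies of $H$.
\end{lem}
\begin{proof}
Some vertex $w$ lies in at most $tM_q(H,n)/n$ copies. Given $v\ne w$, recolor $vx$ with the color of $wx$ for all $x\ne v,w$. Now $v$ lies in at most $tM_q(H,n)/n$ copies avoiding $w$ and at most $t^2n^{t-2}$ copies containing $w$. By optimality, it did not lie in more copies before.
\end{proof}

\begin{lem}\label{lem:split}
Let $F$ be $(q,N)$-rigid. Suppose that each vertex $a$ of an $F$-free coloring misses at least $\ell(a)$ colors, where $\ell(a)$ is a positive integer. Then $\sum_a\ell(a)\le N$, and equality implies that $\ell(a)=1$ for all $a$.
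\end{lem}
\begin{proof}
If $\ell(a)\ge2$, replace $a$ by two twins, join them in a color that $a$ misses, and give each the value $\ell(a)-1$. The sum does not decrease. The new edge is a component of its color, so the coloring remains $F$-free. Repeating this, we reach a template with at least $\sum_a\ell(a)$ vertices. If any step was made, then the last step left a vertex with exactly one edge of some color. By (R1), the template then has fewer than $N$ vertices.
\end{proof}

In the product $Q\times R$ of two graphs, $(x,y)$ is adjacent to $(x',y')$ if $xx'\in E(Q)$ and $yy'\in E(R)$. A product of connected non-bipartite graphs is connected and non-bipartite. Call a graph \emph{$m$-covered} if each vertex lies in a clique of order $m$; products preserve this property. A map from the vertices of a graph to $[m]$ is \emph{proper} if adjacent vertices get different values. The argument below goes back to~\cite{GL,BEL}.

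\begin{lem}\label{lem:product}
Let $m\ge3$, and let $Q,R$ be connected. Suppose that $Q$ is $m$-covered, and that $R$ is $m$-covered or not $m$-colorable. Then every proper map $f:Q\times R\to[m]$ depends on only one coordinate.
\end{lem}
\begin{proof}
For an $m$-clique $D$ of $Q$, let $f_y$ be the restriction of $f(\cdot,y)$ to $D$. If $yy'\in E(R)$, then $f_y(x)\ne f_{y'}(x')$ for distinct $x,x'\in D$. As $R$ is connected, it follows that if one $f_y$ is a bijection, then all $f_y$ are equal. If this happens for every $D$, then $f$ depends only on the first coordinate.

Otherwise fix $D$ such that each $f_y$ takes some value $g(y)$ twice. This value is not taken by $f_{y'}$ for any neighbor $y'$ of $y$. Hence $g$ is proper, and so $R$ is $m$-covered. Since $g$ takes all values on each $m$-clique of $R$, every $f_y$ is constant with value $g(y)$. Thus for $x\in D$, the map $f(x,\cdot)$ is a bijection on every $m$-clique of $R$. The first paragraph, with $Q$ and $R$ exchanged, finishes the proof.
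\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Suppose that the theorem fails. Then there is a sequence of parameters with
$$h\to\infty,\qquad h=o(s),\qquad n\ge N^{2t},$$
and of optimal colorings which violate (a) or, in the setting of (b), are not Ramsey blow-ups. Asymptotic notation refers to this sequence, and we pass to subsequences freely. Statements about all vertices or edges are proved for an arbitrary sequence of them, so their error terms are uniform. We write \emph{whp} for ``with probability $1-o(1)$''.

By (\ref{eq:upper}) and Lemma~\ref{lem:clone},
\begin{gather}
\text{there are at most $(1/N+o(1))^sn^t$ homomorphisms $H\to G_i$,}\label{eq:total}\\
\text{each vertex lies in at most $(1/N+o(1))^sn^{t-1}$ copies of $H$.}\label{eq:vertex}
\end{gather}
Factors of the form $e^{O(h)}$ or $t^{O(1)}$ can be absorbed in such estimates.

We begin by showing that the part of $G_i$ that can be reached from copies of $F$ has small degrees.

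\begin{lem}\label{lem:light}
For each color $i$ there is a vertex set $L_i$ such that all but $o(n)$ vertices of $L_i$ have degree at most $(1/N+o(1))n$ in $G_i$, only $o(n^2)$ edges of $G_i$ leave $L_i$, and there are $o(n^{|F|})$ homomorphisms $F\to G_i-L_i$.
\end{lem}
\begin{proof}
Fix $\epsilon>0$. Let $X$ be the set of vertices of degree at least $(1/N+\epsilon)n$ in $G_i$, and put $F_j:=F(j,0)$. We claim that for each fixed $j\ge0$, only $o(n^{|F_j|})$ homomorphisms $F_j\to G_i$ send the hub into $X$.

Suppose not. The root of $F$ lies on a closed walk of some odd length $g$, which gives a homomorphism $F_{j+g}\to F_j$ sending hub to hub. By Lemma~\ref{lem:super} the claim also fails for $j+g$, so we may assume that $h-j=2p$ is even. For some fixed $\eta>0$ there is a set $X'\subseteq X$ of at least $\eta n$ vertices, each of which is the image of the hub in at least $\eta n^{|F_j|-1}$ homomorphisms. Let $f$ be the indicator of $X'$, and let $\mathbf A$ be the adjacency matrix of $G_i$ divided by $n$. With respect to the uniform probability measure, $\|\mathbf Af\|_2\ge\|\mathbf Af\|_1\ge\eta/N$. The spectral theorem and Jensen's inequality give
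$$\langle f,\mathbf A^{2p}f\rangle\ge\|f\|_2^2\left(\frac{\|\mathbf Af\|_2^2}{\|f\|_2^2}\right)^p\ge\eta\left(\frac\eta N\right)^h.$$
The left side is the density of walks of length $h-j$ with both ends in $X'$. Hence $H$ has homomorphism density at least $\eta^2(\eta/N)^h(1/N+\epsilon)^s$ in $G_i$. This contradicts (\ref{eq:total}) and proves the claim.

Let $S_0$ consist of the vertices which are the image of the root in at least $\epsilon n^{|F|-1}$ homomorphisms $F\to G_i$. Obtain $S_{j+1}$ from $S_j$ by adding all vertices with at least $\epsilon n$ neighbors of color $i$ in $S_j$. Choose $j\le1/\epsilon$ with $|S_{j+1}\setminus S_j|\le\epsilon n$. Then at most $2\epsilon n^2$ edges of $G_i$ leave $S_j$, and at most $\epsilon n^{|F|}$ homomorphisms $F\to G_i$ avoid $S_j$.

By induction, every vertex of $S_j$ is the image of the hub in $\Omega(n^{|F_{j'}|-1})$ homomorphisms $F_{j'}\to G_i$, for some $j'\le j$. The claim therefore gives $|S_j\cap X|=o(n)$. Take $L_i=S_j$ and let $\epsilon$ tend to zero sufficiently slowly.
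\end{proof}

This determines the global structure. Given a partition $V_1,\dots,V_N$, a \emph{random transversal} consists of independent uniformly chosen vertices $x_a\in V_a$.

\begin{lem}\label{lem:close}
There are an equitable partition $V_1,\dots,V_N$ and a map $c:[N]\to[q]$ such that all but $o(n^2)$ edges inside $V_a$ have color $c(a)$, and whp a random transversal is a template with the map $x_a\mapsto c(a)$.
\end{lem}
\begin{proof}
Call a tuple of distinct vertices \emph{clean} if for every $i$ it spans no edge of color $i$ leaving $L_i$, and its vertices outside $L_i$ span no homomorphic image of $F$ in color $i$. By Lemmas~\ref{lem:super} and~\ref{lem:light}, a random tuple of any fixed length is clean whp.

Let $\ell(x)$ be the number of sets $L_i$ containing $x$. By Ramsey's theorem, no sufficiently long clean tuple consists of vertices with $\ell=0$, so there are $o(n)$ such vertices. Put $\Gamma:=\bigcup_iG_i[L_i]$, regarded as a spanning graph. Outside an exceptional set of size $o(n)$, every $x$ has $\ell(x)\ge1$ and degree at most $(\ell(x)/N+o(1))n$ in $\Gamma$. A clean tuple which is independent in $\Gamma$ spans an $F$-free coloring in which each $x\in L_i$ misses $i$. So Lemma~\ref{lem:split} applies to such tuples of non-exceptional vertices.

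Suppose that $\Omega(n)$ vertices have $\ell\ge2$. Start with a random non-exceptional one. Keep adding random non-exceptional vertices, preserving independence in $\Gamma$, until the sum of the values of $\ell$ is at least $N$. Each step has at least $(1/N-o(1))n$ choices and there are at most $N$ steps, so the resulting tuple is clean whp. This contradicts Lemma~\ref{lem:split}.

Thus $\ell=1$ on all but $o(n)$ vertices, and $\Gamma$ has at most $(1/N+o(1))n^2/2$ edges. By Lemma~\ref{lem:split}, it has $o(n^{N+1})$ independent sets of size $N+1$. By Theorem~\ref{thm:stab}, $\Gamma$ differs in $o(n^2)$ edges from the union of cliques on an equitable partition $V_1,\dots,V_N$. Two vertices with $\ell=1$ which are adjacent in $\Gamma$ lie in the same $L_i$, and their edge has color $i$. So for some color $c(a)$, almost all vertices of $V_a$ lie in $L_{c(a)}$ and almost all its edges have color $c(a)$. Finally, whp a random transversal is clean, is independent in $\Gamma$, and has $x_a\in L_{c(a)}$ for all $a$.
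\end{proof}

We may assume that $c$ is the same along the sequence. By Markov's inequality, all but $o(n)$ vertices $x\in V_a$ are \emph{typical} in the following sense: all but $o(n)$ edges from $x$ to $V_a$ have color $c(a)$, and conditioned on $x_a=x$ the transversal is still a template whp. Let $T_j$ be the set of typical vertices in the parts with $c(a)\ne j$. Taking expectations in (R1), we obtain that
\begin{equation}\label{eq:heavy}
\text{every vertex of $G_j[T_j]$ has degree at least $(2/N-o(1))n$.}
\end{equation}

Below, the words ``inner'', ``completes'' and ``imitates'' refer to the template on a random transversal.

\begin{lem}\label{lem:amplify}
If a vertex or an edge $Z$ completes $F$ with probability $\Omega(1)$, then at least $(2/N-o(1))^sn^{t-|Z|}$ copies of $H$ use $Z$.
\end{lem}
\begin{proof}
With probability $\Omega(1)$, all $x_a$ are typical and $Z$ completes $F$ by one fixed map $F\to[N]\cup Z$ in one fixed color $j$. As inner edges are not used, each $x_a$ in the image lies in $T_j$. By Lemma~\ref{lem:super}, there are $\Omega(n^{|F|-|Z|})$ copies of $F$ in color $j$ which use $Z$ in this way and have all other vertices in $T_j$.

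In each of them, the image of the root has $\Omega(n)$ neighbors of color $j$ in $T_j$. If this image is not in $Z$, use (\ref{eq:heavy}). If it is in $Z$, then the root has a neighbor mapped outside $Z$, and this neighbor has $\Omega(n)$ different images. Now embed the path and the leaves greedily in $T_j$. By (\ref{eq:heavy}), this can be done in at least $e^{-O(h)}(2/N-o(1))^sn^{h+s}$ ways.
\end{proof}

Next we show that every single vertex agrees with the global structure.

\begin{lem}\label{lem:regular}
For every vertex $v$ there is $a\in[N]$ such that whp $v$ imitates $x_a$ and does not complete $F$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:amplify} and (\ref{eq:vertex}), whp $v$ does not complete $F$. We may assume that the probability that $vx_b$ is inner tends to a limit $p_b$ for each $b$. By (R2) and independence, $\prod_b(1-p_b)=0$, so $p_a=1$ for some $a$. Put $\Lambda:=\{c(b):p_b>0\}$.

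Let $i=c(b)$ with $p_b>0$, and suppose that $v$ has degree at least $(1/N+\epsilon)n$ in $G_i$ for a fixed $\epsilon>0$. Place the hub at $v$. Embed the rest of the path and then $F$ greedily among the typical vertices of $V_b$, and finally choose the leaves. This gives at least $e^{-O(h)}(1/N+\epsilon-o(1))^sn^{t-1}$ copies containing $v$, contrary to (\ref{eq:vertex}). So $v$ has degree at most $(1/N+o(1))n$ in each color of $\Lambda$.

The expected number of edges from $v$ to the transversal with colors in $\Lambda$ is therefore at most $|\Lambda|+o(1)$. Whp $\Lambda$ contains the colors of all inner edges at $v$, so (R2) gives $\Lambda=\{c(a)\}$. Since $p_a=1$, the degree bound leaves only $o(n)$ edges of color $c(a)$ from $v$ to the other parts. Hence $v$ imitates $x_a$ whp.
\end{proof}

It remains to compare the cost of a wrong edge with what it saves.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
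Let $U_a$ be the set of vertices to which Lemma~\ref{lem:regular} assigns $a$. It contains the typical vertices of $V_a$, so $n_a:=|U_a|=(1/N+o(1))n$. Call an edge inside $U_a$ \emph{wrong} if its color is not $c(a)$, and let $w$ be the number of wrong edges.

By Lemma~\ref{lem:regular} and (R3), every wrong edge completes $F$ whp. By Lemma~\ref{lem:amplify}, it is used by at least $(2/N-o(1))^sn^{t-2}$ copies, and a copy uses at most $t^2$ edges. On the other hand, an injection $V(H)\to U_a$ is a copy unless it uses a wrong edge, and a given edge is used by at most $t^2n_a^{t-2}$ such injections. Therefore
\begin{equation}\label{eq:exact}
M_q(H,n)\ge\sum_a(n_a)_t+wn^{t-2}\left(\frac{(2/N-o(1))^s}{t^2}-t^2\left(\frac1N+o(1)\right)^s\right).
\end{equation}
The expression in the large parentheses is eventually positive. Comparing with (\ref{eq:upper}), we see that $w=0$, the partition is equitable, and every copy lies in a part. So (a) holds.

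In the setting of (b), the largest templates are $(q-1)$-colorings, so $N=r_{q-1}(k)-1$. All the parts have the same color, say $q$. An edge of color $q$ between two parts could serve as a pendant edge of a copy of $H$, so there is none. For $v\in U_a$, Lemma~\ref{lem:regular} shows that whp the transversal remains a template when $x_a$ is replaced by $v$. By (R1), each $G_j$ with $j\ne q$ then has minimum degree at least $(2/N-o(1))n$. A $K_k$ in $G_j$ would thus extend to a copy of $H$, contrary to (a). So the coloring is a Ramsey blow-up.

This contradicts the choice of the sequence. Finally, all Ramsey blow-ups have exactly $b_N(n,t)$ copies, so in (b) all of them are optimal.
\end{proof}

\section{Proof of Theorem~\ref{thm:cliques}}

In this section $F=K_k$ and $N=r_{q-1}(k)-1$. We first verify $(\star)$ in the stated cases. Gy\'arf\'as, Lehel, Schelp and Tuza~\cite{GLST} showed that the Ramsey number of a clique for colorings with at most two colors at each vertex equals its two-color Ramsey number. We need a strict version, for which we add a special case of a construction from~\cite{XXR}.

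\begin{lem}\label{lem:three}
Condition $(\star)$ holds for $q=3$ and all $k\ge3$.
\end{lem}
\begin{proof}
Take a template which uses all three colors, and put $A_i:=c^{-1}(i)$. At least two of these sets are nonempty, say $A_1$ and $A_2$. The edges between $A_i$ and $A_j$ have the third color. Write $\omega_j(A_i)$ for the clique number of $G_j[A_i]$. By symmetry assume that $\omega_2(A_1)\ge\omega_1(A_2)$.

Inside $A_1\cup A_2$, make color $3$ blue and the other colors red. Inside $A_3$, make color $1$ blue and color $2$ red. Make all remaining edges red. There is no blue $K_k$, and red cliques have order at most $\omega_2(A_1)+\omega_2(A_3)<k$. Red is disconnected if $A_3$ is empty, and blue is disconnected otherwise. After renaming the colors, the vertices split into nonempty sets $X,Y$ with only blue edges between them.

Choose $x\in X$ and $y\in Y$. Add a vertex $z$, joined in red to the red neighbors of $x$ and of $y$, and in blue to all other vertices. Then recolor $xy$ red. This edge lies in no red triangle. A red clique containing $z$ meets only one of $X,Y$, so replacing $z$ by $x$ or $y$ gives a red clique of the old coloring. A blue clique containing $z$ omits $x$ or $y$, and replacing $z$ by an omitted one gives a blue clique of the old coloring. So there is still no monochromatic $K_k$, and the template had at most $N-1$ vertices.
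\end{proof}

\begin{lem}\label{lem:four}
Condition $(\star)$ holds for $q=4$ and $k=3$.
\end{lem}
\begin{proof}
Here $N=16$, since $r_3(3)=17$~\cite{GG}. Take a template with at least $16$ vertices. The neighborhood of a vertex in color $i$ spans a local coloring in the other three colors. By Lemma~\ref{lem:three} it has at most five vertices, and if it has five, then it is the union of two monochromatic pentagons. Hence there are exactly $16$ vertices, each $v$ has five neighbors in every color other than $c(v)$, and $c$ is constant on every monochromatic neighborhood.

Every vertex $u$ lies in such a neighborhood, where it has neighbors in two different colors. So all ten neighbors of $u$ in these two colors have the same value of $c$ as $u$. Thus every value of $c$ is taken at least $11$ times, and $c$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Assume $(\star)$. Then the largest templates have $N$ vertices, and each of them leaves a color unused. In such a template no vertex misses two colors, since splitting it as in Lemma~\ref{lem:split} would give a larger template. So $c$ is constant.

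We check rigidity. Duplicate a vertex $a$ and join the twins in a color $j\ne c(a)$. This creates a monochromatic $K_k$ through both twins, so $a$ has at least $k-2$ edges of color $j$. This gives (R1) for $k\ge4$. For $k=3$ and $q=3,4$, the degrees in question are $2$ and $5$, respectively. A new vertex without inner edges gives a $(q-1)$-coloring on $N+1$ vertices, and so it completes $K_k$. The second part of (R2) is vacuous. In (R3), the set $(A\setminus\{a\})\cup\{u,v\}$ spans a $(q-1)$-coloring on $N+1$ vertices, and a monochromatic $K_k$ in it contains $u$ or $v$. So $K_k$ is rigid. Theorem~\ref{thm:main} and Lemmas~\ref{lem:three} and~\ref{lem:four} now give all the existence statements.

Conversely, suppose that a template with $N'\ge N$ vertices uses all colors. Let $H$ be any connected $t$-vertex graph of clique number $k$. An equitable blow-up of the template has $b_{N'}(n,t)\le b_N(n,t)$ copies of $H$. For large $n$ it is not a Ramsey blow-up, because none of its colors forms a disjoint union of cliques. So $H$ is not a bonbon.
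\end{proof}

\section{Proof of Theorem~\ref{thm:allq}}

Put $N=m^{q-1}$. Zhu~\cite{Zhu} proved that the fractional chromatic number satisfies
$$\chi_f(Q\times R)=\min\{\chi_f(Q),\chi_f(R)\},$$
and deduced the conjecture of Burr, Erd\H{o}s and Lov\'asz~\cite{BEL} on chromatic Ramsey numbers. We refine that product construction so as to control how often particular vertices are used.

Call $(G,Z)$ an \emph{obstacle} if $G$ is a connected graph on at most $N+2$ vertices which is not $m$-colorable, $Z$ is a clique of order $0$, $1$ or $2$, and $G-Z$ is connected and $m$-covered.

\begin{lem}\label{lem:F}
There is a connected graph $F$ of chromatic number $m+1$ such that
\begin{itemize}
\item[\bf(i)] $F$ has a homomorphism to every graph on at most $N+1$ vertices with $\chi_f>m$;
\item[\bf(ii)] for every obstacle $(G,Z)$, some homomorphism $F\to G$ maps the preimage of $Z$ isomorphically onto $Z$.
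\end{itemize}
\end{lem}
\begin{proof}
By Zhu's theorem, the product of the finitely many graphs in (i) has a component $P_0$ which is not $m$-colorable. List the obstacles up to isomorphism as $(G^1,Z_1),\dots,(G^p,Z_p)$, and put $P_\alpha:=G^\alpha-Z_\alpha$ and $P:=P_0\times\dots\times P_p$. Fix an edge $y_\beta y'_\beta$ in each $P_\beta$.

For each $\alpha$ with $Z_\alpha=\{u\}$ or $Z_\alpha=\{u,v\}$, add a vertex $u_\alpha$ to $P$. Join it to the tuples whose $\alpha$-th coordinate is a neighbor of $u$ and whose $\beta$-th coordinate is $y_\beta$ for all $\beta\ne\alpha$. If $Z_\alpha=\{u,v\}$, add $v_\alpha$ in the same way using $v$ and $y'_\beta$, and join it to $u_\alpha$. The resulting graph $F$ is connected.

Extend the projection $P\to P_\beta$ by $u_\alpha\mapsto y'_\beta$ and $v_\alpha\mapsto y_\beta$ for $\alpha\ne\beta$, and by sending $u_\beta,v_\beta$ to the corresponding vertices of $Z_\beta$. These maps are homomorphisms, and they prove (i) and (ii). By (i), $F$ maps to $K_{m+1}$.

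Suppose that $f:F\to[m]$ is proper. By repeated use of Lemma~\ref{lem:product}, its restriction to $P$ comes from a proper map on a single factor $P_\alpha$. Here $\alpha\ne0$. The values of $f$ on the vertices added for $\alpha$ extend this to a proper map $G^\alpha\to[m]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allq}]
Take $F$ from Lemma~\ref{lem:F}, rooted at any vertex of degree at least two. Color each pair in $[m]^{q-1}$ by the first coordinate in which it differs. Every color is $m$-colorable, so this is a template with $N$ vertices and $c\equiv q$. By Theorem~\ref{thm:main}, it suffices to prove that $F$ is $(q,N)$-rigid.

We use a random selection in the style of Hansel's lemma on bipartite coverings. Let $A$ be a template with $N$ or $N+1$ vertices. By (i), $\chi_f(G_i)\le m$ for each $i$. So there are mutually independent random sets $I_1,\dots,I_q$, each taking finitely many values, such that $I_i$ spans no edge of $G_i$, contains every $a$ with $c(a)=i$, and contains every other vertex with probability exactly $1/m$. The set $\bigcap_iI_i$ has at most one element, and its expected size is $|A|/N$. Thus $|A|=N$, no template is larger, and the intersection almost surely has exactly one element.

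Fix $a$ and $j\ne c(a)$. For $i\ne j$, fix outcomes $I_i\ni a$ of positive probability. Their intersection $D$ is a clique of color $j$ containing $a$, and $c\ne j$ on $D$. Hence $1=\mathbb E|D\cap I_j|=|D|/m$. This proves (R1). It also shows that every monochromatic component with an edge is $m$-covered, and so is $m$-colorable by (ii) with $Z=\emptyset$.

Let $u$ be a new vertex which does not complete $F$. Let $G_i^u$ be the graph of non-inner edges of color $i$ on $A\cup\{u\}$. For each component $K$ of $G_i$, the subgraph $K+u$ of $G_i^u$ is $m$-colorable, as otherwise $(K+u,\{u\})$ would be an obstacle. By permuting values on the other components, every proper map $K+u\to[m]$ extends to $G_i^u$.

Choose any proper maps $f_i:G_i^u\to[m]$, and put
$$X_a:=\{\mathbf z\in[m]^q:\mathbf z(i)=f_i(a)\text{ for all }i\ne c(a)\}.$$
These $N$ sets are disjoint and have $m$ elements each, so they partition $[m]^q$. Let $Y_i$ be the set of values which $f_i$ does not take on the neighbors of $u$ in $G_i^u$. Then $f_i(u)\in Y_i$ and $|Y_i|\ge m-e_i$, where $e_i$ is the degree of $u$ in $G_i^u$. If $ua$ is not inner, then $X_a$ is disjoint from $\prod_iY_i$. Therefore
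\begin{equation}\label{eq:boxes}
Y_1\times\dots\times Y_q\subseteq\bigcup_{a:\ ua\text{ is inner}}X_a.
\end{equation}

Let $r$ be the number of inner edges at $u$. By (\ref{eq:boxes}), $r\ge1$ and $\prod_i|Y_i|\le rm$. Suppose that $\Lambda$ violates (R2), so that $r+\sum_{i\in\Lambda}e_i\le|\Lambda|$. Then $e_i=0$ for at least $r$ colors $i\in\Lambda$. If $r\ge2$, this gives $\prod_i|Y_i|\ge m^r>rm$. If $r=1$, some further color of $\Lambda$ has $e_i\le1$, and $\prod_i|Y_i|\ge m(m-1)>m$. Both are impossible, so (R2) holds.

Finally, let $u,v$ imitate $a$, let $uv$ have color $j\ne c(a)$, and suppose that neither $u$ nor $v$ completes $F$. Let $K$ be the component of $a$ in $G_j$. By (\ref{eq:boxes}), $f_j(u)=f_j(a)$ for every choice of $f_j$. So every proper map $K+u\to[m]$ gives $u$ and $a$ the same value, and likewise for $v$. Hence $K+u+v$, with the edge $uv$, is not $m$-colorable. It forms an obstacle with $Z=\{u,v\}$, and by (ii) the edge $uv$ completes $F$. This proves (R3).
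\end{proof}

\section{Proof of Theorem~\ref{thm:books}}

Let $H_s$ be $B_{k,d,s}$ or $B'_{k,d,s}$. Put $J:=H_0$, $t:=|J|+s$ and $N:=k-1\ge4^d$, and call the colors red and blue. As in Section~\ref{sec:main}, consider a sequence of optimal colorings with $s\to\infty$ and $n\ge N^{2t}$. The bounds (\ref{eq:upper}), (\ref{eq:total}) and (\ref{eq:vertex}) hold for $H=H_s$. For the global structure we use graph limits~\cite{Lov}.

\begin{lem}\label{lem:turan}
Along a subsequence, and after possibly exchanging the colors, the coloring differs in $o(n^2)$ edges from a Tur\'an coloring with red parts.
\end{lem}
\begin{proof}
Assume that the red graphs converge to a graphon $W$ on $[0,1]$. For fixed $r\ge1$, Jensen's inequality bounds the homomorphism density of $H_r$ by the $(r/s)$-th power of that of $H_s$. So $H_r$ has density at most $N^{-r}$ in both $U=W$ and $U=1-W$. Letting $r\to\infty$, we see that for almost every map $V(J)\to[0,1]$ with $U>0$ on all edges, the spine $x_1,\dots,x_d$ satisfies
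\begin{equation}\label{eq:spine}
\int\prod_{i=1}^dU(x_i,y)\,dy\le\frac1N.
\end{equation}

As $L^1$ is separable, for almost every $x$ and all $\epsilon>0$ the set of $x'$ with $\|W(x',\cdot)-W(x,\cdot)\|_1<\epsilon$ has positive measure. By Ramsey's theorem, $J$ has positive density on this set in one of the colors. Hence almost every $x$ satisfies $\int U(x,y)^d\,dy\le1/N$ for one of the two choices of $U$. Let $A$ be the set where this holds for $U=W$. We may assume that $A$ has measure $1-\beta\ge1/2$. Almost every point outside $A$ has blue degree at most $N^{-1/d}\le1/4$. So if $\beta>0$, the mean of $W$ between $A$ and its complement is at least $1/2$.

For $x\in A$, the set $\{y:W(x,y)>1/2\}$ has measure at most $2^d/N$. Thus for $U=1-W$ and $x_1,\dots,x_d\in A$, the integral in (\ref{eq:spine}) is at least $2^{-d}(1-d2^d/N)>1/N$. So $J$ has blue density zero on $A$. Since $J$ maps homomorphically to $K_k$, the same is true of $K_k$, by the argument of Lemma~\ref{lem:super}. By Tur\'an's theorem, $W=1$ on a subset of $A^2$ of measure at least $(1-\beta)^2/N$. Therefore
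$$\frac{1-\beta}N\ge\int_A\int W(x,y)^d\,dy\,dx\ge\frac{(1-\beta)^2}N+\beta(1-\beta)2^{-d}.$$
This forces $\beta=0$, and $W$ is the indicator of a set of measure $1/N$. Now apply Theorem~\ref{thm:stab} to the blue graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:books}]
All but $o(n)$ vertices have only $o(n)$ edges that disagree with the Tur\'an coloring; call them typical. Any $d$ typical vertices have at least $2n/N$ common blue neighbors. A vertex with $\Omega(n)$ blue neighbors in every part would lie in $\Omega(n^{|J|-1})$ blue copies of $J$ with typical spines, and would violate (\ref{eq:vertex}). So after moving $o(n)$ vertices, we have parts $U_a$ of sizes $n_a=(1/N+o(1))n$ such that every vertex has $o(n)$ blue neighbors in its own part.

Let $w$ be the number of blue edges inside the parts, and suppose that $w>0$. Call a vertex \emph{exposed} if it has at least $n/(3N)$ red neighbors in some other part. If neither end of a blue edge inside a part is exposed, then its ends have $\Omega(n)$ common blue neighbors in every other part. Such an edge is used by $\Omega(n^{|J|-2})$ blue copies of $J$ with typical spines, and hence by at least $(2/N-o(1))^sn^{t-2}$ copies of $H$. If there are at least $w/2$ such edges, the count in (\ref{eq:exact}) contradicts (\ref{eq:upper}).

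Otherwise the number $p$ of exposed vertices satisfies $p\ge1$ and $w=o(pn)$. Let $p_a$ count the vertices outside $U_a$ with at least $n/(3N)$ red neighbors in $U_a$, so that $\sum_ap_a\ge p$. There are $(1-o(p/n))(n_a)_{|J|}$ red copies of $J$ in $U_a$. For a uniformly random one, count the common red neighbors of the spine outside the copy. This number is always at least $n_a-o(n)>s$. Its mean is at least $n_a-|J|-O(w/n)+\gamma p_a$, where $\gamma=4^{-d}$. By convexity, the number $M_a$ of copies of $H$ that extend these copies of $J$ satisfies
$$M_a\ge(1-o(p/n))\,(n_a)_{|J|}\,\bigl(n_a-|J|+\gamma p_a-o(p)\bigr)_s.$$
Since $s/t\to1$, it follows that
$$M_a^{1/t}\ge\bigl((n_a)_t\bigr)^{1/t}\left(1+\frac{\gamma p_a}{3n}-o\left(\frac pn\right)\right).$$
As $t^2=o(n)$, we have $((n_a)_t)^{1/t}=n_a-(t-1)/2+o(1)$. So the mean of the numbers $M_a^{1/t}$ is at least $\mu+\Omega(1)$, where $\mu:=n/N-(t-1)/2$. Hence
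$$\sum_aM_a\ge N\mu^t(1+\Omega(t/n)).$$
On the other hand, the arithmetic-geometric mean inequality gives $b_N(n,t)\le\sum_a(\mu+\theta_a)^t$ with $|\theta_a|<1$ and $\sum_a\theta_a=0$. This is $N\mu^t(1+O(t^2/n^2))$, and again we contradict (\ref{eq:upper}).

So $w=0$. It follows that $M_2(H,n)=b_N(n,t)$, that the partition is equitable, and that every copy lies in a part. If $H=B'_{k,d,s}$, a red edge between two parts could serve as the bridge of a further copy. In this case the coloring is therefore the Tur\'an coloring.
\end{proof}

\section{Concluding remarks}

We have obtained three-color and four-color bonbons without any hypothesis, and exact Ramsey multiplicities of uncommon graphs for every number of colors. Two related questions are not settled here.

\subsection{Short paths}
The conditional theorem in~\cite{FW} concerns cliques with pendant edges attached directly. Our examples are different graphs, and Lemma~\ref{lem:light} needs $h$ to be large. We do not remove the hypothesis for $K_k(0,s)$ itself, and our argument gives no explicit value of $C$.

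\subsection{Cliques and more colors}
For $q\ge3$, the optimal colorings in Theorem~\ref{thm:allq} come from colorings with no homomorphic image of $F$, rather than from Ramsey colorings for a clique. We do not claim that these graphs are bonbons in the sense of the introduction. By Theorem~\ref{thm:cliques}, the existence of bonbons with given $q\ge4$ and $k\ge4$ is equivalent to the finite statement $(\star)$, which we have not decided.

\begin{thebibliography}{99}

\bibitem{BEL} S. A. Burr, P. Erd\H{o}s and L. Lov\'asz, On graphs of Ramsey type, \emph{Ars Combin.} 1 (1976), 167--190.

\bibitem{BR} S. A. Burr and V. Rosta, On the Ramsey multiplicities of graphs: problems and recent results, \emph{J. Graph Theory} 4 (1980), 347--361.

\bibitem{CL} W. Chen and X. Liu, Exact extremal constructions for the inducibility of blowup graphs, arXiv:2606.06202.

\bibitem{CKP} J. Cummings, D. Kr\'al', F. Pfender, K. Sperfeld, A. Treglown and M. Young, Monochromatic triangles in three-coloured graphs, \emph{J. Combin. Theory Ser. B} 103 (2013), 489--503.

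\bibitem{Fox} J. Fox, There exist graphs with super-exponential Ramsey multiplicity constant, \emph{J. Graph Theory} 57 (2008), 89--98.

\bibitem{FW} J. Fox and Y. Wigderson, Ramsey multiplicity and the Tur\'an coloring, \emph{Adv. Comb.} (2023), Paper No. 2.

\bibitem{Goo} A. W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.

\bibitem{GL} D. Greenwell and L. Lov\'asz, Applications of product colouring, \emph{Acta Math. Acad. Sci. Hungar.} 25 (1974), 335--340.

\bibitem{GG} R. E. Greenwood and A. M. Gleason, Combinatorial relations and chromatic graphs, \emph{Canad. J. Math.} 7 (1955), 1--7.

\bibitem{GLST} A. Gy\'arf\'as, J. Lehel, R. H. Schelp and Zs. Tuza, Ramsey numbers for local colorings, \emph{Graphs Combin.} 3 (1987), 267--277.

\bibitem{HHN} H. Hatami, J. Hirst and S. Norine, The inducibility of blow-up graphs, \emph{J. Combin. Theory Ser. B} 109 (2014), 196--212.

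\bibitem{HLN} J. Hyde, J.-B. Lee and J. A. Noel, Tur\'an colourings in off-diagonal Ramsey multiplicity, arXiv preprint, 2023.

\bibitem{KPS} A. Kiem, S. Pokutta and C. Spiegel, The four-color Ramsey multiplicity of triangles, arXiv preprint, 2023.

\bibitem{Lov} L. Lov\'asz, \emph{Large Networks and Graph Limits}, American Mathematical Society, 2012.

\bibitem{Sid} A. F. Sidorenko, Cycles in graphs and functional inequalities, \emph{Math. Notes} 46 (1989), 877--882.

\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.

\bibitem{Tho} A. Thomason, A disproof of a conjecture of Erd\H{o}s in Ramsey theory, \emph{J. London Math. Soc.} 39 (1989), 246--255.

\bibitem{XXR} X. Xu, Z. Xie and S. P. Radziszowski, A constructive approach for the lower bounds on the Ramsey numbers $R(s,t)$, \emph{J. Graph Theory} 47 (2004), 231--239.

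\bibitem{Zhu} X. Zhu, The fractional version of Hedetniemi's conjecture is true, \emph{European J. Combin.} 32 (2011), 1168--1175.

\end{thebibliography}

\end{document}
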